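# Accelerating Array Loops by Comparing Last Writes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Frohn and Giesl that *a-solvable* loops with solvable recurrences and constant strides have quantifier-free closed forms. Each write access has just one candidate for the last iteration in which it writes a given cell. Comparing these candidates makes the original quantifier elimination by intervals, signs, and divisibility unnecessary. The values read by the loop are handled by a single induction. The argument works in every dimension, and it repairs a step of the original proof that fails for multi-dimensional arrays.

## 1 Introduction

A loop over an array can change an unbounded number of cells. To *accelerate* it, one needs a *closed form*: an expression for the array after $n$ iterations, preferably without quantifiers.

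Frohn and Giesl [4] construct such closed forms as $\lambda$-expressions, even for loops that overwrite cells and read their own output. Their proof first treats three kinds of read accesses separately. It then describes the final array by a formula with two nested quantifiers and removes each by a separate calculation.

We present a simpler proof. Its main idea, borrowed from array dataflow analysis [3], is that the last write to a cell is the latest among the last writes of the individual accesses. So one never has to express that an access misses a cell throughout an interval of iterations. That is the most involved step in [4].

## 2 Overview and Contributions

We illustrate the idea on the running example of [4], whose body is the simultaneous assignment

$$(i,\ a[i+1],\ a[i]) \leftarrow (i+1,\ a[i],\ a[i+1]). \tag{Swap}$$

Fix a cell $a[c]$, and let $i$ denote the initial value of the counter. The access $a[i+1]$ can write this cell only in iteration $c-i$, and the access $a[i]$ only in iteration $c-i+1$. Discard the candidates outside $\{1,\dots,n\}$. If none remains, the cell keeps its initial value. Otherwise, the largest candidate determines the final value.

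The general case works in the same way. Our contributions are **(1)** one induction that covers all read accesses, and **(2)** one comparison of candidates that yields both the correctness of the closed form and its quantifier-free version.

We prove the theorem for the same loops and the same closed form as [4], including the decreasing loops whose treatment is omitted there. One hypothesis has to be made precise: the definition of a solution of the recurrences in [4] leaves some symbols unconstrained. We give them their intended meaning. App. B shows that this is necessary, and that it excludes no solution that yields correct closed forms for the read accesses.

**Outline:** Sect. 3 fixes notation. Sect. 4 deals with reads, and Sect. 5 deals with writes and states the main theorem. Sects. 6 and 7 discuss earlier work and compare the two proofs. All proofs are in App. A, which does not depend on the remarks in App. B.

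## 3 Preliminaries

We use the setting of [4]. Bold letters denote vectors, which are ordered lexicographically, and $[m..n]$ is the set $\{m,\dots,n\}$.

**Arrays and Expressions:** A *state* maps each variable $x\in\mathcal V$ to a function $\mathbb Z^{\mathsf{arity}(x)}\to\mathbb Z$. Scalars have arity $0$, and $i$ abbreviates $i[\,]$. For an integer vector $\mathbf c$, we call $x[\mathbf c]$ a *cell*. *Rvalues* are given by

$$r ::= c \mid r\circ r \mid x[\mathbf r],$$

where $c\in\mathbb Z$ and $\circ$ is an arithmetic operator, such as $+$, $-$, $\cdot$, or integer division $\mathsf{div}$. Rvalues of the form $x[\mathbf r]$ are *lvalues*. *Expressions* may also use if-then-else and $\lambda$. A formula is *valid* if it is true in all states.

**Loops:** We fix a loop

$$\mathbf{while}\ \varphi\ \mathbf{do}\ \vec\ell\leftarrow\vec r\ \mathbf{done}.$$

The entries of $\vec\ell$ are lvalues, called *write accesses*, and $\mathsf{rhs}(\ell)$ is the rvalue assigned to $\ell$. There must be no state in which two write accesses denote the same cell. The body evaluates all indices and right-hand sides in the current state and then performs all writes. Closed forms do not depend on the guard $\varphi$, so we ignore it.

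Throughout, $s_0$ is an arbitrary state, $s_t$ results from it by executing the body $t$ times, and $[\![e]\!]_t$ is the value of $e$ in $s_t$. The substitution $\mathsf{up}$ replaces each variable by an expression for its value after one iteration, so that

$$[\![\mathsf{up}(e)]\!]_t=[\![e]\!]_{t+1}.$$

**Definition 1 (Closed Forms).** An expression $e'$ over $\mathcal V\cup\{n\}$ is a *closed form* for $e$ if $e'=\mathsf{up}^n(e)$ is valid for every $n\in\mathbb N$. Equivalently, $[\![e']\!]_0=[\![e]\!]_n$ for all $s_0$ and $n$.

A write access $y[\mathbf w]$ *writes* the cell $y[\mathbf c]$ *in iteration* $m\ge1$ if $[\![\mathbf w]\!]_{m-1}=\mathbf c$.

**Lemma 2 (Last Write).** *If no iteration in $[1..n]$ writes the cell $y[\mathbf c]$, then $[\![y[\mathbf c]]\!]_n=[\![y[\mathbf c]]\!]_0$. If $m$ is the last such iteration and $\ell$ is the access that writes the cell in it, then $[\![y[\mathbf c]]\!]_n=[\![\mathsf{rhs}(\ell)]\!]_{m-1}$.*

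## 4 Closed Forms for Lvalues

We first recall the class of loops from [4]. The loop is *$y$-increasing* if $\mathbf w\le\mathsf{up}(\mathbf w)$ is valid for every write access $y[\mathbf w]$, and *$y$-decreasing* if the same holds with $\ge$. It is *monotonic* if it has one of these properties for each $y$. Let $\mathcal L$ be the set of lvalues that occur in $\vec r$, at any depth.

**Definition 3 (A-Solvable Loop).** An lvalue $\ell=y[\mathbf r]\in\mathcal L$ is

- *inductive* if $\mathbf w=\mathsf{up}(\mathbf r)$ is valid for some write access $y[\mathbf w]$. This access is unique, and we put $\mathsf{next}(\ell):=\mathsf{rhs}(y[\mathbf w])$.
- *displacing* if the loop is $y$-increasing and $\mathbf w<\mathsf{up}(\mathbf r)$ is valid for all write accesses $y[\mathbf w]$, or if it is $y$-decreasing and the same holds with $>$.
- *trivial* if none of its variables is written by the loop. Such lvalues are vacuously displacing.

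A monotonic loop is *a-solvable* if every $\ell\in\mathcal L$ is inductive or displacing, and the outermost lvalues of each right-hand side are (a) all trivial or inductive, or (b) all displacing.

Each inductive lvalue contributes a recurrence $\ell'=\mathsf{next}(\ell)$. The system of these recurrences is called $\mathsf{Rec}$.

**Definition 4 (Solution of $\mathsf{Rec}$).** Suppose that a quantifier-free expression $\theta_\ell$ over $\mathcal V\cup\{n\}$ is given for each inductive $\ell\in\mathcal L$. For rvalues whose lvalues lie in $\mathcal L$, define

$$c^{(n)}:=c,\qquad (r_1\circ r_2)^{(n)}:=r_1^{(n)}\circ r_2^{(n)},\qquad 
y[\mathbf r]^{(n)}:=\begin{cases}\theta_{y[\mathbf r]}&\text{if $y[\mathbf r]$ is inductive,}\\ y[\mathbf r^{(n)}]&\text{otherwise.}\end{cases}$$

Let $r^{(e)}$ result from $r^{(n)}$ by substituting $e$ for $n$. Then $\theta$ *solves* $\mathsf{Rec}$ if

$$\ell^{(0)}=\ell\qquad\text{and}\qquad \ell^{(n+1)}=\mathsf{next}(\ell)^{(n)} \tag{Rec}$$

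are valid for all inductive $\ell\in\mathcal L$ and all $n\in\mathbb N$.

These are the same expressions $r^{(n)}$ as in [4]. The identities (Rec) only say that they satisfy the recurrences. The next lemma connects them to executions of the loop.

**Lemma 5 (Closed Forms for Reads).** *Let the loop be a-solvable and let $\theta$ solve $\mathsf{Rec}$. Then $r^{(n)}$ is a closed form for $r$, for every rvalue $r$ whose lvalues lie in $\mathcal L$. In particular, this applies to all right-hand sides.*

Intuitively, an inductive lvalue denotes a cell that has just been written, and a displacing lvalue denotes a cell that has never been written.

*Example 6.* In (Swap), the lvalues $i$ and $a[i]$ are inductive, with $\mathsf{next}(i)=i+1$ and $\mathsf{next}(a[i])=a[i]$. So $\theta_i=i+n$ and $\theta_{a[i]}=a[i]$ solve $\mathsf{Rec}$. The lvalue $a[i+1]$ is displacing, and $a[i+1]^{(n)}=a[i+n+1]$.

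## 5 Closed Forms for Arrays

Let $x[\mathbf w_1],\dots,x[\mathbf w_k]$ be all write accesses to a variable $x$. Assume that they have *constant strides*, i.e., there are integer vectors $\mathbf d_j$ such that $\mathsf{up}(\mathbf w_j)-\mathbf w_j=\mathbf d_j$ is valid. The strides may differ, and nothing is assumed about the strides of other variables.

Let $\mathbf c$ be a vector of fresh scalar variables. We take the following from [4], suppressing the arguments $n$ and $\mathbf c$:

$$\begin{aligned}
\mathsf{written}_j(m)&\ :\Longleftrightarrow\ \mathbf w_j+(m-1)\cdot\mathbf d_j=\mathbf c\\
\mathsf{last\_write}_j(m)&\ :\Longleftrightarrow\ \mathsf{written}_j(m)\land\bigwedge_{h=1}^k\forall m'\in[m+1..n].\ \neg\mathsf{written}_h(m')\\
e_j&\ :=\ \begin{cases}n&\text{if }\mathbf d_j=\mathbf 0\\ (c_p-w_{j,p})\mathbin{\mathsf{div}}d_{j,p}+1&\text{otherwise}\end{cases}
\end{aligned}$$

Here, $p$ is any fixed coordinate with $d_{j,p}\ne0$. Scalars fall under the case $\mathbf d_j=\mathbf 0$. We need only one property of the *candidates* $e_j$.

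**Lemma 7 (Candidates).** *Fix $s_0$ and values for $n$ and $\mathbf c$, and evaluate $\mathsf{written}_j$ and $e_j$ in $s_0$. Let $M_j$ be the set of iterations in $[1..n]$ in which $x[\mathbf w_j]$ writes $x[\mathbf c]$. Then*

$$M_j=\{m\in[1..n]\mid\mathsf{written}_j(m)\},$$

*and if $M_j\neq\varnothing$, then $\max M_j=e_j$.*

So the $j$-th access writes the cell at least once iff the following formula holds:

$$\mathsf{hit}_j\ :\Longleftrightarrow\ 1\le e_j\le n\land\mathsf{written}_j(e_j).$$

The last write to the cell belongs to the largest candidate that hits. This gives the main theorem.

**Theorem 8 (Closed Forms for Arrays).** *Let the loop be a-solvable, let $\theta$ solve $\mathsf{Rec}$, and let the write accesses $x[\mathbf w_1],\dots,x[\mathbf w_k]$ to $x$ have constant strides. Let $G_j$ be the formula $1\le e_j\le n\land\mathsf{last\_write}_j(e_j)$. Then*

$$\begin{aligned}
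\lambda\mathbf c.\ &\mathbf{if}\ (G_1)\ \mathsf{rhs}(x[\mathbf w_1])^{(e_1-1)}\ \mathbf{else}\ \dots\\
&\mathbf{if}\ (G_k)\ \mathsf{rhs}(x[\mathbf w_k])^{(e_k-1)}\ \mathbf{else}\ x[\mathbf c]
\end{aligned}\tag{Closed}$$

*is a closed form for $x$. Moreover, $G_j$ is equivalent to*

$$\mathsf{hit}_j\land\bigwedge_{h=1}^k(\mathsf{hit}_h\Rightarrow e_h\le e_j), \tag{Max}$$

*so $x$ has a quantifier-free closed form.*

*Example 9.* For (Swap), take $w_1=i+1$ and $w_2=i$, so that $e_1=c-i$ and $e_2=c-i+1$. Then $\mathsf{hit}_1$ is $1\le c-i\le n$, and $\mathsf{hit}_2$ is $0\le c-i<n$. As $e_1<e_2$, the guards (Max) are $\mathsf{hit}_1\land\neg\mathsf{hit}_2$ and $\mathsf{hit}_2$. With Example 6, we recover the closed form from [4]:

$$\lambda c.\ \mathbf{if}\ (1\le c-i=n)\ a[i]\ \mathbf{else}\ \mathbf{if}\ (0\le c-i<n)\ a[c+1]\ \mathbf{else}\ a[c].$$

## 6 Related Work

Theorem 8, apart from the formula (Max), is due to Frohn and Giesl [4]. So are the classification of lvalues, the expressions $r^{(n)}$, and the terms $e_j$. They use $e_j$ to instantiate only the outer of their two quantifiers, whereas we use the same terms for the inner one as well. We know of no other proof of the theorem.

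Feautrier [3] finds the source of an array value by taking the latest write of each statement and then the maximum over all statements. Our formula (Max) is an instance of this idea. For nested affine loops, he needs parametric integer programming to find the individual maxima. Here, Lemma 7 suffices.

Lemma 2 is folklore. It corresponds to the stability and last-update properties that Kovács and Voronkov [5] use to generate invariants. Recovering an iteration number from an index is the idea behind the *selectors* of Alberti, Ghilardi, and Sharygina [1], whose loops update each array at a single index. Kroening, Lewis, and Weissenbacher [6] also summarize array loops, but may under-approximate. Replacing a quantifier by finitely many test terms is classical, see, e.g., [2].

## 7 Comparison and Conclusion

The table shows what becomes of the steps of the original proof.

| Proof in [4] | This proof |
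|---|---|
| Three results for trivial, displacing, and inductive lvalues, an inductive stability lemma, and a procedure that combines them | One induction (Lemma 5) |
| A quantified description of the final array, derived by unfolding $\mathsf{up}$ | Read off the execution (Lemma 2) |
| Elimination of the outer quantifier by an equivalence with divisibility constraints, and a separate argument for stride $\mathbf 0$ | One implication: $M_j\ne\varnothing\Rightarrow\max M_j=e_j$ (Lemma 7) |
| Elimination of the inner quantifier by interval bounds, sign cases, and non-divisibility in each coordinate | Not needed |

**Conclusion:** Quantifier-free closed forms for arrays follow from the fact that the maximum of a finite union is the largest of the individual maxima. The resulting guards contain no divisibility predicates and have the same shape in all dimensions. The proof also does not use conditions (a) and (b) of Definition 3 once a solution of $\mathsf{Rec}$ is given.

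## A Proofs

**Proof of Lemma 2 (Last Write).** If $\ell$ writes the cell in iteration $m$, then the cell holds $[\![\mathsf{rhs}(\ell)]\!]_{m-1}$ in $s_m$. An iteration that does not write the cell leaves it unchanged. ∎

**Proof of Lemma 5 (Closed Forms for Reads).** We show $[\![r]\!]_n=[\![r^{(n)}]\!]_0$ by lexicographic induction on $n$ and the size of $r$. Constants are immediate, and for $r_1\circ r_2$ we apply the induction hypothesis to both operands. So consider an lvalue $\ell=y[\mathbf r]\in\mathcal L$.

*Let $\ell$ be inductive.* For $n=0$, the claim is the first identity in (Rec). For $n>0$, take the write access $y[\mathbf w]$ for which $\mathbf w=\mathsf{up}(\mathbf r)$ is valid. Then $[\![\mathbf w]\!]_{n-1}=[\![\mathbf r]\!]_n$. So in iteration $n$, this access writes the cell that $\ell$ denotes in $s_n$, and hence

$$[\![\ell]\!]_n=[\![\mathsf{next}(\ell)]\!]_{n-1}. \tag{Step}$$

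By the induction hypothesis and (Rec), the right-hand side equals $[\![\mathsf{next}(\ell)^{(n-1)}]\!]_0=[\![\ell^{(n)}]\!]_0$.

*Otherwise, $\ell$ is displacing.* In the increasing case, every write access $y[\mathbf w]$ and every $m\in[1..n]$ satisfy

$$[\![\mathbf w]\!]_{m-1}\ \le\ [\![\mathbf w]\!]_{n-1}\ <\ [\![\mathbf r]\!]_n.$$

The first inequality is monotonicity, and the second is $\mathbf w<\mathsf{up}(\mathbf r)$ evaluated in $s_{n-1}$. In the decreasing case, both are reversed. Either way, no iteration in $[1..n]$ writes the cell that $\ell$ denotes in $s_n$. Lemma 2 and the induction hypothesis for the entries of $\mathbf r$ give

$$[\![\ell]\!]_n=s_0(y)([\![\mathbf r]\!]_n)=s_0(y)([\![\mathbf r^{(n)}]\!]_0)=[\![\ell^{(n)}]\!]_0.$$

This completes the induction. ∎

**Proof of Lemma 7 (Candidates).** Each iteration adds $\mathbf d_j$ to the value of $\mathbf w_j$. Thus $[\![\mathbf w_j]\!]_{m-1}=[\![\mathbf w_j]\!]_0+(m-1)\cdot\mathbf d_j$, which gives the first claim.

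If $\mathbf d_j=\mathbf 0$, then $\mathsf{written}_j(m)$ does not depend on $m$. So $M_j$ is empty or equal to $[1..n]$, and $e_j=n$. Otherwise, every $m\in M_j$ satisfies $(m-1)\cdot d_{j,p}=c_p-[\![w_{j,p}]\!]_0$, so $M_j\subseteq\{e_j\}$. ∎

**Proof of Theorem 8 (Closed Forms for Arrays).** Fix $s_0$, $n$, and $\mathbf c$ as in Lemma 7. Then $M:=M_1\cup\dots\cup M_k$ is the set of iterations in $[1..n]$ that write $x[\mathbf c]$. By Lemma 7,

- $G_j$ says that $e_j\in M_j$ and no element of $M$ exceeds $e_j$;
- (Max) says that $e_j\in M_j$ and no maximum of a non-empty $M_h$ exceeds $e_j$.

So both formulas mean that $e_j\in M_j$ and $e_j=\max M$.

If $M=\varnothing$, then no guard holds and (Closed) maps $\mathbf c$ to $[\![x[\mathbf c]]\!]_0$. By Lemma 2, this is $[\![x[\mathbf c]]\!]_n$.

Otherwise, $\max M=\max M_h=e_h$ for some non-empty $M_h$, so some guard holds. Let $G_j$ be the first one that does. Then the last write to $x[\mathbf c]$ is performed by $x[\mathbf w_j]$ in iteration $e_j\ge1$. Lemmas 2 and 5 give

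$$[\![x[\mathbf c]]\!]_n=[\![\mathsf{rhs}(x[\mathbf w_j])]\!]_{e_j-1}=[\![\mathsf{rhs}(x[\mathbf w_j])^{(e_j-1)}]\!]_0,$$

which is the value of (Closed) at $\mathbf c$. ∎

## B Remarks on the Original Presentation

**Solutions of $\mathsf{Rec}$:** In [4], a substitution $\sigma$ replaces outermost lvalues $\ell$ by symbols $\mathsf{rec}_\ell$. A solution is a substitution $\vartheta$ such that, for all inductive $\ell$,

$$\vartheta(\mathsf{rec}_\ell)[n/0]=\mathsf{rec}_\ell\qquad\text{and}\qquad\vartheta(\mathsf{rec}_\ell)[n/n+1]=\vartheta(\mathsf{next}(\ell)\sigma).$$

One then takes $\theta_\ell:=\vartheta(\mathsf{rec}_\ell)\sigma^{-1}$. Symbols of non-inductive lvalues may occur on the right, but they have no equation of their own. If $\vartheta$ gives them their intended meaning, i.e., $\vartheta(\mathsf{rec}_\ell)\sigma^{-1}=\ell^{(n)}$, then applying $\sigma^{-1}$ yields (Rec). In particular, this covers the usual situation in which these lvalues are trivial and $\vartheta$ leaves their symbols unchanged.

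Some such convention is needed. The body

$$(i,\ j,\ b[i])\leftarrow(i+1,\ a[i],\ j)$$

is a-solvable, with recurrences $\mathsf{rec}_i'=\mathsf{rec}_i+1$ and $\mathsf{rec}_j'=\mathsf{rec}_{a[i]}$. Read literally, the definition admits $\vartheta(\mathsf{rec}_i)=\mathsf{rec}_i+n$ and $\vartheta(\mathsf{rec}_j)=\vartheta(\mathsf{rec}_{a[i]})=\mathsf{rec}_j$. Then (Closed) would claim that $b[i+1]$ holds the initial value of $j$ after two iterations, whereas it holds that of $a[i]$.

Our convention is the weakest one under which the $\ell^{(n)}$ are closed forms, as [4, Sect. 5] presupposes. Indeed, suppose that $\ell^{(n)}$ is a closed form for every $\ell\in\mathcal L$. Equation (Step) does not depend on $\theta$, so for inductive $\ell$ we get $\ell^{(0)}=\ell$ and

$$[\![\ell^{(n+1)}]\!]_0=[\![\ell]\!]_{n+1}=[\![\mathsf{next}(\ell)]\!]_n=[\![\mathsf{next}(\ell)^{(n)}]\!]_0.$$

This is (Rec).

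**The Inner Quantifier:** The step labeled (qe) in [4, Sect. 5] distributes a universal quantifier over a disjunction of coordinates. This is not an equivalence in dimension $2$ or higher. Consider the body

$$(i,\ a[i,i],\ a[i+1,i+2])\leftarrow(i+1,\ 0,\ 1)$$

with $i=0$, $n=3$, and $\mathbf c=(1,2)$. This cell is set to $1$ in iteration $1$ and is never written again. However, the formula (qe) for "$a[i,i]$ misses the cell in iterations $2$ and $3$" is $\bigvee_{p=1}^2(c_p<1\lor2<c_p)$, which is false. So the quantifier-free expression built from (qe) loses this write. With (Max), the diagonal access does not hit, and the result is $1$ as required.

**Monotonicity:** The proof of the stability lemma in [4] applies monotonicity to the index of a *read* access, although it is assumed only for write accesses. For example, the displacing lvalue in $(i,\ a[0])\leftarrow(i+1,\ a[i\cdot i+1])$ has a non-monotonic index. The lemma remains true, and our proof of Lemma 5 uses monotonicity only for write accesses.
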